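# THE GAUSSIAN KINEMATIC FORMULA WITHOUT SECOND DERIVATIVES

Claude

*Autonomous unpublished manuscript*

We determine how much smoothness the Gaussian kinematic formula of Taylor and Adler needs. Let $\omega$ be the mean square modulus of continuity of the gradient of the field, and let the parameter set have dimension $d\ge2$. We prove the formula, for all Lipschitz–Killing curvatures and for arbitrary sets of positive reach, whenever $\int_0^1\omega(r)^{d+1}r^{-d}\,dr<\infty$. For every concave modulus failing this test, we construct a field whose excursion set has a nonintegrable Euler characteristic. For Matérn fields on $\mathbb R^N$, $N\ge 2$, the formula holds exactly when the smoothness parameter exceeds $2N/(N+1)$.

The proof counts the changes of topology that occur as a smoothing parameter is sent to zero.

## 1. Introduction

Let $y=(y_1,\dots,y_k)$ have independent, identically distributed, centered Gaussian components of unit variance. For $M\subset\mathbb R^N$ and $D\subset\mathbb R^k$, our concern is the *excursion set*
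$$A=M\cap y^{-1}(D).$$
Taylor and Adler [19] proved that, for suitable stratified manifolds $M$ and $D$,
$$\mathbb E\{\mathcal L_i(A)\}=\sum_{j=0}^{\dim M-i}\begin{bmatrix}i+j\\ j\end{bmatrix}(2\pi)^{-j/2}\mathcal L_{i+j}(M)\,\mathcal M_j^\gamma(D).\tag{1.1}$$
Here the $\mathcal L_j$ are Lipschitz–Killing curvatures in the metric induced by the field, $\mathcal L_0=\chi$ is the Euler characteristic, and the $\mathcal M^\gamma_j$ are Gaussian Minkowski functionals. With $V_n$ the volume of the unit ball of $\mathbb R^n$,
$$\begin{bmatrix}i+j\\ j\end{bmatrix}=\frac{(i+j)!\,V_{i+j}}{i!\,V_i\;j!\,V_j}.$$

Their theorem asks for $C^2$ sample paths, a logarithmic modulus of continuity for the second derivatives, and joint nondegeneracy of the field, its gradient and its Hessian. Yet the induced metric involves only first derivatives. We shall show that all three hypotheses can be replaced by
$$\int_0^1\frac{\omega(r)^{d+1}}{r^{d}}\,dr<\infty,\tag{1.2}$$
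where $\omega$ is the $L^2$ modulus of continuity of the gradient and $d=\dim M\geq 2$. We shall also show that no weaker condition on $\omega$ will do. For $\omega(r)=r^\alpha$, the condition reads $\alpha>(d-1)/(d+1)$.

### 1.1. Earlier work, and what is added

The case $i=0$ of (1.1), for manifolds with smooth boundary, is due to Taylor [18]. The full proof of the theorem in [19] is in [1], Chapter 15. Fu [9] reproved the formula for the canonical process on the sphere, with $M$ and $D$ compact sets of positive reach.

The closest work on reducing smoothness is that of Lachièze-Rey [12]. He computed the mean Euler characteristic for planar $C^{1,1}$ fields, and bounded the number of components in every dimension. He also remarked that the deterministic form of this bound has a Hölder analogue. Rataj [17] treated stationary $C^{1,1}$ fields in all dimensions. For the *volume* of a level set, $C^1$ paths are known to suffice [2].

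As far as we know, (1.1) has not been established for the Euler characteristic below $C^{1,1}$ in dimension two or more, and no threshold has been identified. In that range $A$ need not have curvature in any pointwise sense, and neither need the metric. Part of our task is therefore to give the two sides of (1.1) a meaning.

### 1.2. The Matérn model

Cheng [6] derived the mean Euler characteristic of Matérn excursion sets for smoothness $\nu>2$. We shall see that his formula holds for $\nu>2N/(N+1)$, and for no smaller $\nu>1$. Thus it is valid for $\nu=2$ in every dimension, and for the popular choice $\nu=3/2$ in the plane. For $\nu=3/2$ in three dimensions, the mean Euler characteristic does not exist.

### 1.3. Geometry

Here is an informal reason for (1.2). If $y$ is smoothed at scale $s$, its Hessian has size $\omega(s)/s$, and it moves with speed $\omega(s)$ as $s$ varies. The topology of the excursion set should therefore change at mean rate $\omega(s)(\omega(s)/s)^d$, which is the integrand of (1.2).

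Several ingredients of the proofs are borrowed. Counting pivotal points along a path of Gaussian fields is in the spirit of Beliaev, Muirhead and Rivera [5]. Our comparison of metrics uses Nash's spirals [13] and the quadratic commutator estimate exploited by Conti, De Lellis and Székelyhidi [7]. Creating components by adding bumps goes back to Nazarov and Sodin [15]. Related deterministic thresholds appear in [4] for Hessian determinants and in [16] for the Brouwer degree.

### 1.4. The sets

We take $M$ and $D$ to have positive reach, which is the property behind the tube formulae used in [19]. No stratification is required. Convex sets and compact $C^2$ manifolds with corners are examples. By inclusion–exclusion, (1.1) then extends to finite unions all of whose intersections have positive reach, such as polyhedra. We do not treat the other sets without local convexity that are allowed in [1].

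### 1.5. Outline

Sections 2 and 3 define the terms in (1.1), and Section 4 states the results. Sections 5–7 prove the formula, and Section 8 shows that its hypothesis is sharp. Throughout, $\lesssim$ denotes inequality up to a constant, and $\|\cdot\|$ is the norm of $L^2(\mathbb P)$ or of another Hilbert space.

## 2. Lipschitz–Killing curvatures

For a nonempty closed set $S$, let $d_S$ be the distance to $S$ and put $\operatorname{Tube}(S,\rho)=\{d_S\le\rho\}$. The *reach* of $S$ is the supremum of the $\rho$ for which each point of this tube has a unique nearest point $\pi_Sx$ in $S$.

We recall some facts from Federer [8], Sections 4 and 5. Suppose the reach exceeds $\rho_0$. Then $\pi_S$ is 2-Lipschitz on $\operatorname{Tube}(S,\rho_0/2)$, and $d_S^2$ is $C^1$ on $\operatorname{Tube}(S,\rho_0)$ with gradient $2(x-\pi_Sx)$. The normal cone $\operatorname{Nor}(S,x)$ consists of the $\xi$ such that
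$$\langle\xi,x'-x\rangle\le|\xi|\,|x'-x|^2/(2\rho_0)\qquad\text{for all }x'\in S.\tag{2.1}$$
For $|\xi|\le\rho_0$, this is equivalent to $\pi_S(x+\xi)=x$.

From now on $M\subset\mathbb R^N$ is compact, $D\subset\mathbb R^k$ is closed, and both are nonempty with reach greater than $\rho_0$. For small $\rho$ we have the Steiner formula
$$\operatorname{Vol}(\operatorname{Tube}(M,\rho))=\sum_jV_{N-j}\rho^{N-j}\mathcal L^{\rm Euc}_j(M).$$
The largest $j$ that occurs is $\dim M$, the Minkowski dimension of $M$. We fix a *real* number $d>1$ with $d\ge\dim M$, so that for bounded $\rho$
$$\operatorname{Vol}(\operatorname{Tube}(M,\rho))\lesssim\rho^{N-d}.\tag{2.2}$$
When $\dim M\geq2$ the best choice is $d=\dim M$.

**LEMMA 2.1.** *If $S$ has reach greater than $\rho_0$, there are smooth closed domains $S_n$ with $S\subset S_n\subset\operatorname{Tube}(S,1/n)$, each having bounded second fundamental form and reach at least $\rho_0/4$.*

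PROOF. If $0<d_S(x)<\rho_0/2$, the open ball of radius $\rho_0$ centered at $\pi_Sx+\rho_0\nabla d_S(x)$ misses $S$. Comparing $d_S$ with the distance to the complement of this ball gives, for all $x'$,
$$d_S(x')\ge d_S(x)+\langle\nabla d_S(x),x'-x\rangle-|x'-x|^2/\rho_0 .$$
Let $f$ be a mollification of $d_S$ at a scale much smaller than $\varepsilon$, where $\varepsilon$ is small. At points with $f(x)=\varepsilon$, the same inequality holds for $f$, by averaging. Also $|\nabla f|\ge1/2$ there, since $\nabla d_S$ is a Lipschitz unit vector field nearby. So $\{f\le\varepsilon\}$ is a smooth domain of bounded curvature, with an exterior ball of radius $\rho_0/4$ at each boundary point. $\square$

We reserve $M_n$ and $D_n$ for these approximations of $M$ and $D$.

Let $g$ be a *smooth* Riemannian metric near $M$. Take a smooth isometric embedding into a Euclidean space [14], and let $\mathcal L^g_j(M)$ be the $j$th Euclidean curvature of the image of $M$. The images of the $M_n$ have reach bounded below, and so their curvatures converge ([8], Theorems 4.19 and 5.9):
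$$\mathcal L_j^g(M_n)\to\mathcal L_j^g(M).\tag{2.3}$$
By Weyl's theorem, $\mathcal L_j^g(M_n)$ is the usual intrinsic curvature integral, formula (2.2) of [19]. Hence the embedding is immaterial. Note that $\mathcal L_j^g(M)=0$ for $j>\dim M$.

Now let $y$ be a field as in the Introduction, defined near $M$. Regard $\varphi(t)=y_1(t)$ as a map into the unit sphere of $L^2(\mathbb P)$. We call $y$ *admissible* if the following three conditions hold.

- The map $\varphi$ is $C^1$.
- The induced metric $g(X,Y)=\langle d\varphi\,X,d\varphi\,Y\rangle$ is nondegenerate.
- For some nondecreasing $\omega$ satisfying (1.2),
$$\|d\varphi(t)-d\varphi(t')\|\le\omega(|t-t'|).\tag{2.4}$$

We may assume that $\omega(r)\ge r$, and that all this holds on a neighborhood of $\operatorname{Tube}(M,\rho_0)$. The fields of [19] are admissible, with $\omega(r)=Cr$. A field given only on a smooth submanifold, such as a sphere, can be extended to a neighborhood: compose it with the nearest point map $\pi$, add an independent Gaussian linear function of $t-\pi t$, and normalize.

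Since $g$ need not be differentiable, we define curvatures by slicing, as in the Gaussian Crofton formula of [1], Chapter 13. Let $z$ be an $\mathbb R^i$ valued field made of independent copies of $y_1$, independent of $y$. For compact $S\subset M$, put $\mathcal L_0(S)=\chi(S)$ and
$$\mathcal L_i(S)=c_i\int_{\mathbb R^i}\mathbb E_z\{\chi(S\cap z^{-1}(u))\}\,du,\qquad c_i=\frac{(2\pi)^{i/2}}{i!\,V_i},\tag{2.5}$$
whenever this makes sense. We shall prove that these numbers depend on $z$ only through $g$, and that they extend the classical ones.

## 3. Gaussian Minkowski functionals

Let $\gamma_k$ be standard Gauss measure, with density $p_k$. The $\mathcal M^\gamma_j(D)$ are defined by the expansion, for small $\rho\geq0$,
$$\gamma_k(\operatorname{Tube}(D,\rho))=\sum_{j\ge0}\frac{\rho^j}{j!}\mathcal M_j^\gamma(D).\tag{3.1}$$
We need to know that it exists and is stable under approximation.

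Consider a smooth domain of reach at least $\rho_0/4$, with outer normal $\eta$ and principal curvatures $\kappa_a\geq-4/\rho_0$. The map $(x,\tau)\mapsto x+\tau\eta$ is injective for $0<\tau\le\rho_0/12$, with Jacobian
$$\prod(1+\tau\kappa_a)\ge\prod\tfrac12(1+\tau|\kappa_a|).$$
Integrating over $\tau$ gives, uniformly in $n$, for $\rho\le\rho_0/12$ and any fixed $c>0$,
$$\rho\int_{\partial M_n}\prod_a(1+\rho|\kappa_a|)\lesssim\operatorname{Vol}(\operatorname{Tube}(M_n,\rho)),\qquad\int_{\partial D_n}e^{-c|x|^2}\prod_a(1+|\kappa_a|)\lesssim e^{-c'd_{D_n}(0)^2}.\tag{3.2}$$

For $\rho<\rho_0/4$,
$$\gamma_k(\operatorname{Tube}(D_n,\rho))=\gamma_k(D_n)+\int_0^\rho\!\int_{\partial D_n}p_k(x+\tau\eta)\prod_a(1+\tau\kappa_a)\,dx\,d\tau .$$
The right side is an entire function of $\rho$. By (3.2), it is bounded on each complex disc by $Ce^{-c\,d_{D_n}(0)^2}$. Vitali's theorem now yields (3.1), with the corresponding bound for its sum, and also
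$$\mathcal M_j^\gamma(D_n)\to\mathcal M_j^\gamma(D).\tag{3.3}$$

Finally, by Fubini's theorem,
$$\int_{\mathbb R^i}\gamma_{k+i}(\operatorname{Tube}(D\times\{u\},\rho))\,du=\int_{|w|\le\rho}\gamma_k\big(\operatorname{Tube}(D,\sqrt{\rho^2-|w|^2})\big)\,dw .$$
The bound just obtained allows us to compare powers of $\rho$. We find that $\int\mathcal M_j^\gamma(D\times\{u\})\,du=0$ for $j<i$, while
$$\int_{\mathbb R^i}\mathcal M^\gamma_{i+j}(D\times\{u\})\,du=\frac{(i+j)!\,V_{i+j}}{j!\,V_j}\,\mathcal M_j^\gamma(D).\tag{3.4}$$

## 4. The main results

Write $b_j$ for the rational Betti numbers and $B=\sum_jb_j$. Fix a smooth, even probability density $\zeta$ supported in the unit ball, and let $\zeta_s(t)=s^{-N}\zeta(t/s)$. Let $y_s$ be $y*\zeta_s$ normalized to have unit variance, with induced metric $g_s$ and excursion set $A_s$. Put
$$\varepsilon(s)=\int_0^s\omega(r)^{d+1}r^{-d}\,dr .$$

**THEOREM 4.1.** *Let $M$ be compact and $D$ closed, both of positive reach, and let $y$ be admissible. Then the following hold.*

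(i) *Almost surely $A$ is a deformation retract of a neighborhood, and $\mathbb E\{B(A)\}<\infty$.*

(ii) *The integrals (2.5) converge absolutely for $M$, and almost surely for $A$. Their values are unchanged, almost surely in the case of $A$, if $z$ is replaced by another admissible field inducing the same metric. For small $s$,*
$$|\mathcal L_i^{g_s}(M)-\mathcal L_i(M)|+\mathbb E\{|\mathcal L_i^{g_s}(A_s)-\mathcal L_i(A)|\}\lesssim\varepsilon(s).$$

(iii) *The kinematic formula (1.1) holds for every $i$.*

Part (ii) identifies (2.5) with the usual curvatures when the latter are defined. If $g$ is smooth, as it is for every stationary field, then some smooth field induces it. Indeed, Nash's theorem embeds $g$ in some $\mathbb R^m$, and $\mathbb R^m$ is isometrically immersed in a unit sphere by a product of circles. Thus $\mathcal L_j(M)=\mathcal L_j^g(M)$, by (6.3) below.

If instead $y$ is $C^2$, then $g_s$ and its connection converge uniformly, and by the Gauss equation so does its curvature tensor. We then recover the curvature integrals of [19]. In this case $A$ almost surely has positive reach, and the same remarks apply to it.

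**THEOREM 4.2.** *Let $N\ge2$. Let $\omega>0$ be nondecreasing, with $\omega(r)/r$ nonincreasing, and suppose that (1.2) fails for $d=N$. Then there are a closed ball $M\subset\mathbb R^N$ and a real, centered, unit variance Gaussian field $y$ near $M$, with nondegenerate metric and satisfying (2.4) with $C\omega$ in place of $\omega$, for which $A=M\cap\{y\ge0\}$ is almost surely a neighborhood retract but*
$$\mathbb E\{|\chi(A)|\}=\infty .$$

The *Matérn field* of smoothness $\nu$ is the stationary, centered, unit variance Gaussian field whose spectral density is proportional to $(a^2+|\lambda|^2)^{-\nu-N/2}$, for some $a>0$.

**THEOREM 4.3.** *Let $N\ge2$, and let $y$ be a Matérn field on $\mathbb R^N$ with $\nu>1$. If $\nu>2N/(N+1)$, then Theorem 4.1 applies. If $\nu\le 2N/(N+1)$, then for every compact $M$ with nonempty interior and every $u\in\mathbb R$, there is no integrable random variable that almost surely equals $\chi(M\cap\{y\ge u\})$.*

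## 5. Transversality

Call a $C^1$ map $f$ *transverse* if there is no $t\in M\cap f^{-1}(D)$ with a unit vector $\eta\in\operatorname{Nor}(D,f(t))$ such that $-df(t)^T\eta\in\operatorname{Nor}(M,t)$.

**LEMMA 5.1.** *Let $f$ be transverse. Then $A=M\cap f^{-1}(D)$ is a deformation retract of a neighborhood, and so has finite Betti numbers. Suppose that $f_n\to f$ in $C^1$ near $M$, and that $M'_n\to M$ and $D'_n\to D$ in Hausdorff distance, with reaches bounded below. Then $A_n=M'_n\cap f_n^{-1}(D'_n)$ is homotopy equivalent to $A$ for large $n$.*

PROOF. On a compact neighborhood of $M$, set
$$h_n=\big(d_{M'_n}^2+d_{D'_n}^2\circ f_n\big)^{1/2},$$
and define $h=h_\infty$ likewise. Then $h_n\to h$ uniformly. Where $h_n$ is small and positive, $\nabla h_n=\xi+df_n^T\eta$. Here $\xi$ and $\eta$ are normal to $M_n'$ and $D_n'$ at the respective nearest points, and $|\xi|^2+|\eta|^2=1$.

There are $c,\delta_0>0$ such that $|\nabla h_n|\ge c$ on $\{0<h_n\le\delta_0\}$, for all large $n$ including $n=\infty$. Otherwise, passing to the limit in (2.1) would produce normals at a point of $A$ with $\xi+df^T\eta=0$ and $\eta\ne0$.

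A partition of unity now gives a smooth vector field $X$ on $\{0<h_n<\delta_0\}$ with $|X|\le2/c$ and $Xh_n\le-1$. The trajectory from $t$ reaches $A_n$ within time $h_n(t)$, and has length at most $2h_n(t)/c$. The stopped flow is therefore continuous, and it deformation retracts $\{h_n\le\delta\}$ onto $A_n$ for every $\delta<\delta_0$.

For small $\delta$ and large $n$,
$$\{h\le\delta\}\subset\{h_n\le2\delta\}\subset\{h\le3\delta\}\subset\{h_n\le4\delta\}.$$
Both composites of two consecutive inclusions are homotopy equivalences, and hence so is each inclusion. $\square$

The lemma also takes care of the measurability of the Betti numbers below. We record as well that, for $C^2$ transverse $f$, the set $A$ has positive reach. This follows from [8], Theorems 4.10 and 4.19, on intersecting $M\times D$ with the graph of $f$.

Put $\beta=(d-1)/(d+1)$. By the *jet* of $y$ at $t$ we mean $(y(t),dy(t))$.

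**LEMMA 5.2.** *Let $y$ be a centered, $\mathbb R^k$ valued Gaussian field near $M$, with $C^1$ paths and nondegenerate jets. Suppose that the mean oscillation of $dy$ on each ball of radius $r$ centered in $M$ is at most $w(r)$, and that $\liminf_{r\to0}r^{-\beta}w(r)=0$. Then $y$ is almost surely transverse.*

PROOF. It suffices to work on the event that $|y|+|dy|\le K$ on $M$. Take a small $r$ along a sequence realizing the lower limit, and write $w=\max(w(r),r)\leq 1$. A failure of transversality gives $t\in M$, $x=y(t)\in D$, a unit normal $\eta$ at $x$, and a normal $\xi=-dy(t)^T\eta$ at $t$. We sort the possible quadruples into classes.

Let $\lambda=\rho_0r/(2Kw)$. The point $t+\lambda\xi$ lies in $\operatorname{Tube}(M,K\lambda)$ and projects to $t$. Since $r\lesssim\lambda$, (2.2) shows that this tube is covered by $O(\lambda^{N-d}r^{-N})$ balls of radius $r/4$. So the pairs $(t,\xi)$ fall into $O(r^{-d}w^{d-N})$ classes, each with a representative $(t_0,\xi_0)$ such that
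$$|t-t_0|\le r,\qquad|\xi-\xi_0|\lesssim w.$$
The point $x+\rho_0\eta/2$ lies in a bounded part of the $C^1$ hypersurface $\{d_D=\rho_0/2\}$. So the pairs $(x,\eta)$ fall into $O(r^{1-k})$ classes, with $|x-x_0|+|\eta-\eta_0|\lesssim r$.

Fix a class of each kind, and let $O$ be the oscillation of $dy$ on the ball of radius $r$ about $t_0$. A failure in these classes forces
$$|y(t_0)-x_0|\lesssim r,\qquad|dy(t_0)^T\eta_0+\xi_0|\lesssim w+O,\qquad|\langle\eta_0,y(t_0)-x_0\rangle|\lesssim r(w+O).\tag{5.1}$$
The first two bounds are immediate. For the third, Taylor's formula and the second bound show that the inner product differs from
$$\langle\eta_0,x-x_0\rangle+\langle\xi_0,t-t_0\rangle$$
by at most $Cr(w+O)$. Applying (2.1) at both $t_0$ and $t$ gives $|\langle\xi_0,t-t_0\rangle|\lesssim rw$. The term in $\eta_0$ is bounded in the same way.

Now regress the increments of $dy$ on the jet at $t_0$. The coefficients are $O(w)$, so on our event $O\le O'+Cw$, with $O'$ independent of the jet. Equivalence of Gaussian moments gives $\mathbb E\{O'^{N+1}\}\lesssim w^{N+1}$. Since the jet has a bounded density, (5.1) has probability at most
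$$C\,\mathbb E\{r^{k-1}\cdot r(w+O')\cdot(w+O')^N\}\lesssim r^kw^{N+1}.$$
Summing over the classes gives $Cr^{1-d}w^{d+1}$, which tends to zero along our sequence. $\square$

The lemma applies to smooth fields with nondegenerate jets. It also applies to admissible ones. Indeed, monotonicity and (1.2) give
$$\omega(r)^{d+1}r^{1-d}\lesssim\varepsilon(2r)\to0,\tag{5.2}$$
so that $\omega(r)=o(r^\beta)$. Dudley's chaining bound then provides $C^1$ paths, with
$$w(r)\lesssim\sum_{j\ge0}\sqrt{j+1}\,\omega(2^{-j}r)=o(r^\beta).$$

## 6. Counting changes of topology

Write $\Delta(A,A')=\sum_j|b_j(A)-b_j(A')|$. The following estimate drives the rest of the proof.

**LEMMA 6.1.** *Let $f_s(t)$ be a centered, $\mathbb R^k$ valued Gaussian field, smooth in $(s,t)\in[a,b]\times\operatorname{Tube}(M,\rho_0)$. Suppose that the covariances of its jets in $t$ have all their eigenvalues in $[1/K,K]$. Let*
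$$p(s)=\sup_t\|\partial_sf_s(t)\|,\qquad\Lambda(s)=1+\sup_t\|\nabla^2f_s(t)\|,\qquad E_s=M\cap f_s^{-1}(D).$$
*Then, with $C,c>0$ depending only on $N,k,K,\rho_0$,*
$$\mathbb E\{\Delta(E_a,E_b)\}\le Ce^{-c\,d_D(0)^2}\int_a^bp\,\Lambda^N\operatorname{Vol}(\operatorname{Tube}(M,\rho_0/\Lambda))\,ds.\tag{6.1}$$
*In particular, by (2.2), the left side is $\lesssim e^{-c\,d_D(0)^2}\int_a^bp\,\Lambda^d\,ds$.*

PROOF. By Lemmas 5.1 and 5.2 and Fatou's lemma, it suffices to prove (6.1) for $M_n$ and $D_n$. We drop the subscript, and write $\mathbf n(t)$ and $\eta(x)$ for the outer normals. Consider the $\mathbb R^{k+N}$ valued fields
$$\begin{aligned}F_1(s,t,x)&=\big(f_s(t)-x,\ df_s(t)^T\eta(x)\big)&&\text{on }[a,b]\times M^\circ\times\partial D,\\F_2(s,t,x,\mu)&=\big(f_s(t)-x,\ df_s(t)^T\eta(x)+\mu\,\mathbf n(t)\big)&&\text{on }[a,b]\times\partial M\times\partial D\times\mathbb R.\end{aligned}$$
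Both domains have dimension $k+N$, and both fields are smooth with nondegenerate Gaussian values. Hence, almost surely, their zeros are nondegenerate, and none has $s\in\{a,b\}$ or $\mu=0$. Moreover, the mean number of zeros is given by the Kac–Rice formula: it is the integral over the domain of $\mathbb E\{|\det dF|\mid F=0\}$ times the density of $F$ at $0$. For these facts see [3], Propositions 6.5 and 6.11 and Theorem 6.2.

At a zero, the row of $dF$ corresponding to the $\eta$ component of $f_s-x$ vanishes except in the $s$ column. Therefore
$$|\det dF|=|\langle\eta,\partial_sf_s\rangle|\cdot|\det H|,$$
with $H$ the complementary minor. Since the first factor is nonzero,
$$X=\{(s,t):t\in M,\ f_s(t)\in D\}$$
is a compact manifold with corners. The zeros are exactly the critical points of $s$ on its strata. Nonvanishing of $\det H$ says that these critical points are nondegenerate, and $\mu\neq0$ is the Morse condition at the corners.

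Each critical point attaches at most one cell to the sublevel sets of $s$, and likewise for $-s$ (see [10]). If $Z$ is the total number of zeros, both $H_*(X,E_a)$ and $H_*(X,E_b)$ thus have rank at most $Z$. The long exact sequences give $\Delta(E_a,E_b)\le2Z$.

It remains to bound $\mathbb E\{Z\}$. For $F_2$, use principal directions on $\partial M$ and $\partial D$, with curvatures $\kappa_l$ and $\kappa'_m$. Hadamard's inequality gives
$$|\det dF_2|\lesssim|\partial_sf_s|\prod_{l=1}^{N-1}\big(|df_s|+|\nabla^2f_s|+|\mu\kappa_l|\big)\prod_{m=1}^{k-1}\big(1+|\kappa'_m||df_s|\big).$$
Conditioning on $F_2=0$ multiplies the $L^q$ norm of a centered, jointly Gaussian variable by at most $C_q(1+|x|+|\mu|)$. The density of $F_2$ at $0$ is at most $Ce^{-c(|x|^2+\mu^2)}$. By Hölder's inequality, the mean number of zeros of $F_2$ is at most
$$C\int_a^bp(s)\int_{\partial M}\prod_l(\Lambda(s)+|\kappa_l|)\,dt\,ds\ \int_{\partial D}e^{-c'|x|^2}\prod_m(1+|\kappa'_m|)\,dx.$$
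Now apply (3.2) with $\rho=\rho_0/(12\Lambda)$. For $F_1$ the same argument gives $\Lambda^N\operatorname{Vol}(M)$ in place of the integral over $\partial M$. $\square$

We next treat smooth fields on arbitrary sets of positive reach. The only case of (1.1) that we take as known is the following ([19], Theorem 4.1, and [1], Chapter 15).

> Formula (1.1) holds for $i=0$ when $M$ is a compact smooth domain, $D$ is a smooth domain with positive reach and bounded curvature, $y$ is smooth, and $(y_1,\nabla y_1,\nabla^2y_1)$ is nondegenerate at each point.

**LEMMA 6.2.** *Let $y$ and $z$ be independent, smooth, admissible fields with values in $\mathbb R^k$ and $\mathbb R^i$, whose components all have the same law, with metric $g$. Put $A(u)=A\cap z^{-1}(u)$. Then $\int\mathbb E\{B(A(u))\}\,du<\infty$, and*
$$c_i\int_{\mathbb R^i}\mathbb E\{\chi(A(u))\}\,du=\sum_j\begin{bmatrix}i+j\\ j\end{bmatrix}(2\pi)^{-j/2}\mathcal L^g_{i+j}(M)\mathcal M_j^\gamma(D).\tag{6.2}$$
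*For $i=0$ the integral is omitted and $A(u)=A$.*

PROOF. We begin with $i=0$ and the sets $M_n$, $D_n$. Let $\tilde y$ be an independent field whose components have covariance $e^{-|t-t'|^2/2}$. The known case applies to $y\cos\theta+\tilde y\sin\theta$ for $0<\theta<\pi/2$. As $\theta\to0$, the Euler characteristics converge in $L^1$ by Lemma 6.1, and the metrics converge smoothly. So (6.2) holds for $y$, $M_n$ and $D_n$.

Let $B_n(y)=B(M_n\cap y^{-1}(D_n))$. By Section 5, the Betti numbers of these sets converge almost surely to those of $A$. In view of (2.3) and (3.3), we need only show that the $B_n(y)$ are uniformly integrable.

Let $y'$ be an independent copy of $y$, and put $y^\theta=y\cos\theta+y'\sin\theta$. Lemma 6.1 gives
$$\mathbb E\{|B_n(y)-B_n(y^\theta)|\}\le C\theta,$$
uniformly in large $n$. By hypercontractivity [11], every measurable set $G$ of paths satisfies
$$\mathbb P\{y\in G,\ y^\theta\in G\}\le\mathbb P\{y\in G\}^{2/(1+\cos\theta)}.$$
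For fixed $\theta$, the right side is at most $\frac12\mathbb P\{y\in G\}$ once that probability is small. The $B_n(y)$ are tight, so there is an integer $m_0$, independent of $n$, with
$$\mathbb E\{(B_n(y)-m_0)_+\}=\sum_{m\ge m_0}\mathbb P\{B_n(y)>m\}\le2\sum_{m}\mathbb P\{B_n(y)>m\ge B_n(y^\theta)\}\le2C\theta .$$
Since $\theta$ is arbitrary, the case $i=0$ follows.

For $i\ge1$, apply this case to $(y,z)$ and $D\times\{u\}$. Rotating $(y,z)$ into an independent copy, Lemma 6.1 gives
$$\mathbb E\{B(A(u))\}\le m(u)+Ce^{-c|u|^2},$$
where $m(u)$ is the least median of $B(A(u))$. This median vanishes for large $|u|$. It is locally bounded, because $B(A(u))$ is continuous in probability by Section 5. We may therefore integrate in $u$, and (3.4) gives (6.2). $\square$

Taking $D=\mathbb R^k$, we obtain the Crofton formula
$$\mathcal L_i^g(S)=c_i\int_{\mathbb R^i}\mathbb E_z\{\chi(S\cap z^{-1}(u))\}\,du\tag{6.3}$$
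for every compact $S$ of positive reach and every smooth admissible $z$ with metric $g$.

## 7. Proof of Theorem 4.1

### 7.1. Removing the smoothing

Let $\bar\varphi_s=\varphi*\zeta_s$ and $\varphi_s=\bar\varphi_s/\|\bar\varphi_s\|$. Convolution with $\zeta_s$ fixes affine maps. Also, on a ball of radius $s$, the map $\varphi$ is within $s\omega(s)$ of its tangent affine map at the center. Using $\omega(s)\ge s$ to absorb the normalization, we find that for small $s$
$$\|\partial_s\varphi_s\|\lesssim\omega(s),\qquad1+\|\nabla^2\varphi_s\|\lesssim\omega(s)/s.\tag{7.1}$$
Moreover $\varphi_s\to\varphi$ in $C^1$, so the jets are uniformly nondegenerate.

Smooth $z$ in the same way, and put $A_s(u)=A_s\cap z_s^{-1}(u)$. Apply Lemma 6.1 to $(y_s,z_s)$ and $D\times\{u\}$ on the interval $[s',s]$, and let $s'\to0$. The paths converge in $C^1$ to those of $(y,z)$, which is almost surely transverse. Lemma 5.1 and Fatou's lemma give
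$$\mathbb E\{\Delta(A_s(u),A\cap z^{-1}(u))\}\lesssim e^{-c|u|^2}\varepsilon(s).\tag{7.2}$$

With $i=0$, this estimate, Section 5 and Lemma 6.2 prove (i). For general $i$, (7.2) and Lemma 6.2 show that (2.5) converges absolutely for almost every $A$. Since $A_s$ almost surely has positive reach, we can apply (6.3) to it, conditionally on $y$. Integrating (7.2) then gives
$$\mathbb E\{|\mathcal L_i^{g_s}(A_s)-\mathcal L_i(A)|\}\lesssim\varepsilon(s).$$
The choice $D=\mathbb R^k$ gives the same statements for $M$. Letting $s\to0$ in (6.2) for $(y_s,z_s)$ proves (iii).

### 7.2. The curvatures are intrinsic

It remains to compare $z$ with another admissible field $\tilde z$ inducing $g$. Let $\tilde\varphi$ be the corresponding map, and enlarge $\omega$ to serve for both. We shall modify $\varphi_s$ and $\tilde\varphi_s$ slightly so that they induce *exactly* the same metric. Write $\omega=\omega(s)$.

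First we claim that
$$|\nabla^j(g_s-g*\zeta_s)|\lesssim\omega^2s^{-j},\qquad j=0,1,2.\tag{7.3}$$
The difference between $g*\zeta_s$ and the metric of $\bar\varphi_s$ is
$$\langle d\varphi,d\varphi\rangle*\zeta_s-\langle d\varphi*\zeta_s,d\varphi*\zeta_s\rangle .$$
This is unchanged when a constant is subtracted from $d\varphi$. So, when estimating it at a given point, we may assume $\|d\varphi\|\le\omega$ on the relevant ball, which gives the bound in (7.3). The same argument applied to $1-\|\bar\varphi_s\|^2$ bounds its $j$th derivatives by $Cs^{2-j}$. Normalization therefore changes the metric by a term with $j$th derivatives $O(s^{2-j})$. This proves the claim.

Consequently $h=\tilde g_s-g_s$ obeys the same bounds. Write
$$h=\sum_eh_e\,e\otimes e,$$
where $e$ runs over the coordinate vectors and the sums of two distinct ones. The $h_e$ are fixed linear functions of $h$. Let $b=C\omega$, with $C$ so large that $b^2\ge2|h_e|$ for all $e$, and put $a_e=(b^2+h_e)^{1/2}$. Then $|\nabla^ja_e|\lesssim\omega s^{-j}$ for $j\le2$. Identifying $\mathbb C$ with $\mathbb R^2$, define
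$$\Phi=\Big(\varphi_s,\ \big(sa_e\exp(\sqrt{-1}\,\langle e,t\rangle/s),\ sb\big)_e\Big),\qquad\tilde\Phi=\Big(\tilde\varphi_s,\ \big(sb\exp(\sqrt{-1}\,\langle e,t\rangle/s),\ sa_e\big)_e\Big).$$
Both maps have squared norm $1+s^2\sum(a_e^2+b^2)$. Their metrics are
$$g_s+\sum_e(a_e^2\,e\otimes e+s^2da_e\otimes da_e)\quad\text{and}\quad\tilde g_s+\sum_e(b^2\,e\otimes e+s^2da_e\otimes da_e),$$
which are equal. So $\Phi/\|\Phi\|$ and $\tilde\Phi/\|\tilde\Phi\|$ define smooth, unit variance Gaussian fields with a common metric. By (6.3), these two fields give the same Crofton integral for $A_s$.

The added coordinates have size $O(s\omega)$, gradient $O(\omega)$ and Hessian $O(\omega/s)$. Multiply them by $\tau\in[0,1]$ and normalize. This joins $z_s$ to the first new field and $\tilde z_s$ to the second, along paths with $p\lesssim s\omega$ and $\Lambda\lesssim\omega/s$. Apply Lemma 6.1 to these paths, keeping $y_s$ fixed and using $D\times\{u\}$, and integrate in $u$. The Crofton integrals of $A_s$ for $z_s$ and $\tilde z_s$ then differ in $L^1$ by at most
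$$Cs\omega(\omega/s)^d,$$
which tends to zero by (5.2). Finally, (7.2) holds equally with $\tilde z$, as Lemma 6.1 does not require identically distributed components. Hence $z$ and $\tilde z$ give the same $\mathcal L_i(A)$ almost surely. Taking $D=\mathbb R^k$ covers $M$. $\square$

## 8. Beyond the threshold

In this section $d=N\ge2$, so $\beta=(N-1)/(N+1)$. Both proofs use the bump
$$\psi(x)=\exp\big(-1/(1-16|x|^2)\big)\ \text{ for }|x|<1/4,\qquad\psi(x)=0\ \text{ otherwise}.$$
Its radial profile decreases and has a single inflection point in $(0,1/4)$. A dyadic cube $Q$ of level $m$ has side $r_Q=2^{-m}$, and we write $t_Q$ for its center.

### 8.1. Proof of Theorem 4.2

Let $M$ be a closed ball containing $[0,1]^N$ in its interior. For $f$ supported in $[0,1]^N$, put
$$\chi_f(u,v)=\chi\big(\{t\in M:f(t)\ge u+\langle v,t\rangle\}\big),\qquad(u,v)\in\mathbb R\times\mathbb R^N .$$
We shall build $W$ with $\chi_W$ not locally integrable. The idea is that bumps placed on *flat* parts of a graph can only increase $\chi_f$, while flattening is cheap.

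*Two elementary moves.* First, for smooth $f_0$ and $f_1$,
$$\int|\chi_{f_1}-\chi_{f_0}|\,du\,dv\lesssim\sup|f_1-f_0|\cdot\sup\big(|\nabla^2f_0|+|\nabla^2f_1|\big)^N.\tag{8.1}$$
To see this, let $f_\tau$ be the linear interpolation. For almost every $(u,v)$, the Morse argument of Lemma 6.1 bounds the integrand by twice the number of preimages of $(u,v)$ under
$$(\tau,t)\mapsto\big(f_\tau-\langle\nabla f_\tau,t\rangle,\ \nabla f_\tau\big).$$
This map has Jacobian $|\partial_\tau f_\tau\det\nabla^2f_\tau|$, and the area formula gives (8.1).

Second, suppose that a smooth $f$ is affine near the support of $rw\,\psi((t-t_0)/r)$, where $r,w>0$. Then adding this bump increases $\chi_f$ almost everywhere by a nonnegative function of integral
$$c\,rw^{N+1},\qquad c=c(N)>0.\tag{8.2}$$
Indeed, by Morse theory, $\chi_f(u,v)$ is for almost every $(u,v)$ a fixed boundary term plus the sum of $\operatorname{sign}\det(-\nabla^2f)$ over the critical points of $f-\langle v,t\rangle$ with value above $u$. For almost every $v$, the bump creates either no critical point or exactly two, on a common ray from $t_0$. The inner one is a maximum, and contributes $+1$. The outer one has one positive eigenvalue, contributes $-1$, and has the smaller value. The increase is thus the indicator that $u$ lies between the two values, and (8.2) follows by scaling.

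*Choice of scales.* Put $a_m=2^{m\beta}\omega(2^{-m})$ for $m\ge0$. Our hypothesis says that $\sum a_m^{N+1}=\infty$. Replacing $\omega$ by $\min(\omega,r^\beta)$, we may assume $a_m\le1$.

Let $\delta=\frac12\min(\beta,1-\beta)$, and call $m$ a *peak* if $a_l\le2^{\delta|l-m|}a_m$ for all $l$. For any $m$, a maximizer of $l\mapsto2^{-\delta|l-m|}a_l$ is a peak $l$ with $a_m\le2^{-\delta|l-m|}a_l$. Hence the series also diverges along the peaks.

Fix a large integer $L$. For $j=1,2,\dots$, take a finite block of peaks over which $a_m^{N+1}$ sums to a number in $[1,2]$, starting at least $L+j$ beyond the previous block. Within it, keep the residue class modulo $L+j$ with the largest sum. This gives peaks $m_1<m_2<\cdots$ whose gaps exceed $L$ and tend to infinity. With $r_n=2^{-m_n}$ and $w_n=\omega(r_n)$,
$$\sum_nw_n^{N+1}r_n^{1-N}=\infty,\qquad\sum_n(r_{n+1}/r_n)^2\,w_n^{N+1}r_n^{1-N}<\infty.\tag{8.3}$$
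By the peak property, at each step $w_n$ decreases and $w_n/r_n$ increases by a factor of at least $2^{\delta L}$.

*The construction.* Let $W_0=0$. Fix a smooth cutoff $\vartheta$ supported in $(-\frac12,\frac12)^N$ and equal to $1$ on $\{|x|\le1/3\}$. Given $W_{n-1}$, let $T_Q$ be its tangent affine function at $t_Q$. Summing over the cubes of level $m_n$ in $[0,1]^N$, set
$$W_n'=W_{n-1}+\sum_Q\vartheta\Big(\frac{t-t_Q}{r_n}\Big)(T_Q-W_{n-1}),\qquad W_n=W_n'+\sum_Qr_nw_n\,\psi\Big(\frac{t-t_Q}{r_n}\Big).$$
Write $K_n=\sup|\nabla^2W_n|$. Then
$$|\nabla^j(W'_n-W_{n-1})|\lesssim r_n^{2-j}K_{n-1}\qquad(j\le2),$$
so $K_n\le C_1(K_{n-1}+w_n/r_n)$. If $2^{\delta L}\ge2C_1\geq2$, induction gives $K_{n-1}\le w_n/r_n$ and $K_n\le2C_1w_n/r_n$. Consequently
$$|\nabla(W_n-W_{n-1})|\lesssim w_n,\qquad|\nabla^2(W_n-W_{n-1})|\lesssim w_n/r_n.$$
So $W_n\to W$ in $C^1$. For $r_{n+1}\le r<r_n$, the modulus of continuity of $\nabla W$ at $r$ is at most
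$$C(w_{n+1}+rw_n/r_n)\lesssim\omega(r).$$
At $r=\sqrt{r_nr_{n+1}}$ the left side is $o(r^\beta)$, because $w_n\le r_n^\beta$ and the gaps tend to infinity.

With independent standard Gaussians $\xi_0\in\mathbb R$, $\xi\in\mathbb R^N$ and $\xi_*\in\mathbb R$, define
$$y(t)=\frac{\xi_0+\langle\xi,t\rangle+\xi_*W(t)}{(1+|t|^2+W(t)^2)^{1/2}}.$$
This field has a nondegenerate metric and the required modulus. By Lemma 5.2 it is almost surely transverse for $D=[0,\infty)$, so $A$ is almost surely a neighborhood retract.

On $\{\xi_*>0\}$ we have $\chi(A)=\chi_W(u,v)$, where $(u,v)=-(\xi_0,\xi)/\xi_*$ has a positive continuous density. By Lemma 5.1, $\chi_{W_n}\to\chi_W$ almost everywhere. Thus
$$\chi_W-\chi_0=\sum_n(\chi_{W_n'}-\chi_{W_{n-1}})+\sum_n(\chi_{W_n}-\chi_{W_n'}).$$
By (8.1), the $n$th term of the first series has $L^1$ norm at most $Cr_n^2K_{n-1}^{N+1}$. These norms are summable by (8.3).

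By (8.2), the terms of the second series are nonnegative, with integrals $c\,w_n^{N+1}r_n^{1-N}$, whose sum diverges. They are supported in a fixed bounded set, since the $W_n$ and $W_n'$ are bounded in $C^1$. As $\chi_0\in\{0,1\}$, it follows that $|\chi_W|$ has infinite integral over this set. Hence $\mathbb E\{|\chi(A)|\}=\infty$. $\square$

### 8.2. Proof of Theorem 4.3

The spectral representation gives (2.4) with $\omega(r)=Cr^{\nu-1}$ for $1<\nu<2$, and with any exponent below $1$ for $\nu\ge2$. Since $1+\beta=2N/(N+1)$, the first assertion follows.

Now let $1<\nu\le2N/(N+1)$, and put $q=\nu+N(\nu-1)$, so that $q\le N$. We shall find many small components that can be switched on and off independently.

*Splitting off bumps.* The Cameron–Martin space of $y$ is the Sobolev space $H^\sigma(\mathbb R^N)$, $\sigma=\nu+N/2$, with an equivalent norm. For the dyadic subcubes $Q$ of a fixed dyadic cube in $M$, let
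$$\psi_Q(t)=r_Q^\nu\,\psi((t-t_Q)/r_Q).$$
A combination of the $\psi_Q$ of level $m$ has $H^{\sigma\pm1}$ norm at most $C2^{\pm m}$ times the $\ell^2$ norm of its coefficients. This follows from disjointness of supports for integer orders, and by interpolation in general. So levels $m$ and $m'$ have $H^\sigma$ inner product bounded by $C2^{-|m-m'|}$ times the product of these $\ell^2$ norms.

After multiplying $\psi$ by a small constant, $(c_Q)\mapsto\sum c_Q\psi_Q$ is therefore a contraction from $\ell^2$ to the Cameron–Martin space. Hence we may realize $y$ as
$$y=y'+\sum_Q\xi_Q\psi_Q,$$
with the $\xi_Q$ independent standard Gaussians, and $y'$ Gaussian and independent of them.

On $Q$, use the coordinate $x=(t-t_Q)/r_Q$ and write
$$r_Q^{-\nu}(y-u)=P_Q+\xi_Q\psi+R_Q,$$
where $R_Q$ collects the terms from proper subcubes of $Q$. Let $R_Q^*$ be the supremum over $Q$ of the sum of the absolute values of these terms and of their $x$-gradients. Since $\nu>1$, it is almost surely finite, and its law does not depend on $Q$.

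Let $L$ be large. Because $|\nabla\psi|/\psi\to\infty$ at the edge of the support, we can choose $K$ with $K\psi(0)>6L$ and such that, whenever $\xi\ge K$,
$$L/2\le\xi\psi(x)\le6L\quad\Longrightarrow\quad\xi|\nabla\psi(x)|\ge4L.\tag{8.4}$$
Call $Q$ a *switch* if

- (a) $-5L\le P_Q\le-4L$ and $|\nabla P_Q|\le L$ on $Q$;
- (b) $R_Q^*\le L$;
- (c) $|\xi_Q|\ge K$.

*Switches act independently.* On a switch, $P_Q+R_Q$ lies in $[-6L,-3L]$ and has gradient at most $2L$. If $\xi_Q<0$, then $A=M\cap\{y\ge u\}$ misses $Q$. If $\xi_Q>0$, (8.4) shows that $y-u$ changes sign exactly once along each ray from $t_Q$. Then $A\cap Q$ is a topological ball in the interior of $Q$.

No proper subcube $Q'$ of a switch $Q$ is a switch. Indeed, in the coordinates of $Q$, condition (a) for $Q'$ would say the following: on $Q'$, the sum of $P_Q+\xi_Q\psi$ and some of the terms of $R_Q$ lies in $[-5L/2,0]$ and has gradient at most $L$. This forces $L/2\le\xi_Q\psi\le6L$ and $|\xi_Q\nabla\psi|\le3L$ there, contradicting (8.4).

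It follows that changing the sign of $\xi_Q$ at a switch does not alter the set of switches. The status of $Q$ and of its ancestors depends on $\xi_Q$ only through $|\xi_Q|$, its subcubes remain nonswitches, and other cubes are unaffected.

Let $T_n$ be the number of switches with level in $[n,2n)$. Multiply their coefficients by independent random signs, and call the new excursion set $A^*$. This operation preserves the joint law of $y'$ and the $\xi_Q$, and each sign change adds or removes one isolated ball.

Suppose that $\chi(A)$ were almost surely defined and integrable. Let $\mathcal F_n$ be generated by $y'$ and the coefficients of level below $n$, none of which has been changed. Khintchine's inequality and martingale convergence give
$$\mathbb E\{\sqrt{T_n}\}\lesssim\mathbb E\{|\chi(A)-\chi(A^*)|\}\le2\,\mathbb E\big\{|\chi(A)-\mathbb E\{\chi(A)\mid\mathcal F_n\}|\big\}\to0.\tag{8.5}$$
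We shall contradict this by counting switches.

*First moment.* The events (a), (b) and (c) are independent, and the last two have fixed positive probabilities when $L$ is large. For small $Q$, the jet at $t_Q$ of $y-\sum_{Q'\subseteq Q}\xi_{Q'}\psi_{Q'}$ is uniformly nondegenerate. So the event
$$|P_Q(0)+9L/2|\le1,\qquad|\nabla P_Q(0)|\le1$$
has probability at least $c\,r_Q^q$.

The increments of $\nabla P_Q$ are dominated in $L^2$ by the rescaled increments of $\nabla y$. By chaining and regression, the oscillation of $\nabla P_Q$ has conditional mean at most $C$ on this event, with $C$ independent of $L$ once $Lr_Q^\nu\le1$. For $L$ large, (a) then holds with conditional probability at least $1/2$. Thus, for large $n$,
$$\mathbb E\{T_n\}\gtrsim\mu_n:=\sum_{m=n}^{2n-1}2^{m(N-q)}\ge n.$$

*Second moment.* Let $p_Q=t_Q+\frac38r_Q(1,0,\dots,0)$, a point outside the support of $\psi_Q$. At a switch,
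$$|y(p_Q)-u|\le6Lr_Q^\nu,\qquad|\nabla y(p_Q)|\le2Lr_Q^{\nu-1}.$$
This event has probability $O(r_Q^q)$, so $\mathbb E\{T_n\}\lesssim\mu_n$.

Distinct switches have disjoint interiors. For such $Q$ and $Q'$ with $r_{Q'}\le r_Q$, we have $\delta=|p_Q-p_{Q'}|\ge r_Q/8$. Consider functions $\delta^\nu h((t-p_{Q'})/\delta)$, with $h$ a fixed cutoff supported in $\{|x|\le1/2\}$ times a bounded affine function. They have bounded Cameron–Martin norm and vanish near $p_Q$. Hence the conditional covariance of the jet at $p_{Q'}$, given the jet at $p_Q$, is at least $c\operatorname{diag}(\delta^{2\nu},\delta^{2\nu-2}I)$. So both cubes are switches with probability at most $C(r_Qr_{Q'}/\delta)^q$.

For fixed $Q$, comparison with an integral bounds the sum of $\delta^{-q}$ over the $Q'$ of level $m'$ by $Cn2^{m'N}$, since $q\le N$. Therefore $\mathbb E\{T_n^2\}\lesssim n\mu_n^2$. By Hölder's inequality,
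$$\mathbb E\{\sqrt{T_n}\}\ge\frac{(\mathbb E\{T_n\})^{3/2}}{(\mathbb E\{T_n^2\})^{1/2}}\gtrsim\sqrt{\mu_n/n}\ge1,$$
which contradicts (8.5). $\square$

### 8.3. The scope of the sharpness

Theorems 4.1 and 4.2 show that, in each dimension $d\ge2$, (1.2) is the exact condition on a concave modulus $\omega$ under which (1.1) holds for all fields with that modulus. They do not say that every individual field violating (1.2) fails. Nor have we determined the threshold for each $\mathcal L_i$, $i\ge1$, separately. For curves, where $d$ may be taken arbitrarily close to $1$, Theorem 4.1 covers every Hölder exponent, and we make no claim of sharpness.
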